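\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\newcommand{\KS}{\operatorname{KS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}

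\begin{document}

\title[Integral models at theta level]{Semi-stable models for Siegel modular varieties of theta level at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moduli spaces of principally polarized abelian varieties of dimension $g$ with an even or an odd symmetric theta divisor. These are the Siegel modular varieties of Igusa's theta groups, whose level at $2$ is not parahoric when $g\geq 2$. For every $g$ we construct semi-stable models at $2$, together with projective semi-stable compactifications. No ramified base change is needed. The models are obtained from the moduli space of symmetric line bundles by one blow-up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Riemann's theta function is a modular form for a subgroup $\Gamma^+(1,2)$ of $\mathrm{Sp}_{2g}(\ZZ)$. This group and its odd companion $\Gamma^-(1,2)$ are the preimages of the two orthogonal groups $\mathrm O^{\pm}_{2g}(\FF_2)\subset \mathrm{Sp}_{2g}(\FF_2)$; see \cite{Ig}. The corresponding Siegel modular varieties classify principally polarized abelian varieties with an even, respectively odd, symmetric theta divisor. They are smooth over $\ZZ[1/2]$, and they are the spaces on which the algebraic theory of theta constants takes place \cite[VIII]{MB}, \cite{Ca}. In this paper we solve the problem of finding regular models for them at the prime $2$.

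For $g=1$ the groups are a conjugate of $\Gamma_0(2)$ and $\mathrm{SL}_2(\ZZ)$, and the answer is in \cite{DR}. For $g\geq 2$ the index $2^{g-1}(2^g\pm1)$ is even, so the level subgroup at $2$ contains no Iwahori subgroup. The theory of parahoric local models therefore does not apply, and neither do their resolutions, such as \cite{dJ}, \cite{YZZ1}, \cite{YZZ2}. The closest earlier work that we know is that of Fryers and Shepherd-Barron \cite{FS}, who describe the scheme of theta characteristics in characteristic $2$ over the ordinary locus. We are not aware of an earlier regular model for any $g\geq2$.

\subsection{}
We now fix notation. Let $n\geq3$ be odd and let $O=\ZZ[1/n,e^{2\pi i/n}]$. Let $\cA$ be the moduli scheme over $O$ of principally polarized abelian schemes $(A,\lambda)$ of dimension $g\geq 1$ with a symplectic level $n$ structure. A subscript $0$ denotes reduction modulo $2$.

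Let $\cN\to\cA$ classify the symmetric line bundles $L$ on $A$, rigidified along the zero section, which induce $\lambda$. This is a torsor under $A[2]$. After inverting $2$ it is the disjoint union of an even part and an odd part. We write $\cN^+$ and $\cN^-$ for their scheme-theoretic closures in $\cN$. The complex points of $\cN^\pm$ form the quotient of Siegel space by $\Gamma^\pm(1,2)\cap\Gamma(n)$.

Each $L$ defines a quadratic form $Q_L:A[2]\to\mu_2$. Let
\[
\cZ\subset\cN_0
\]
be the closed subscheme on which $Q_L$ is trivial on the kernel of Frobenius. We call it the \emph{canonical component}. Its geometric points are the analogues of the canonical theta characteristic of a curve in characteristic $2$; compare \cite{Mu2}, \cite{LP}, \cite{FS}. Define $\cM^\pm$ to be the blow-up of $\cN^\pm$ along $\cZ\cap\cN^\pm$. Then $\cM^\pm$ is projective over $\cA$ and $\cM^\pm[1/2]=\cN^\pm[1/2]$.

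\subsection{}
Our main results are the following.

\begin{Theorem}\label{main}
The scheme $\cM^\pm$ is regular and flat over $O$. Its fiber at $2$ is reduced, and is the union of two smooth divisors $C$ and $D^\pm$ which meet transversally. The scheme $C$ is the same for both signs.
\end{Theorem}

We do not assert that $C$ and $D^\pm$ are connected. The theorem is \'etale local on $\cA$, so it also holds over $\ZZ$ for the stacks without level structure.

\begin{Theorem}\label{compact}
There is a projective $O$-scheme $\overline\cM{}^\pm$ which contains $\cM^\pm$ as a dense open subscheme and has the following local form. \'Etale locally it is $Y\times\mathbb A^a$, with boundary $x_1\cdots x_a=0$, where $Y$ is smooth over $O$ or over $O[s,t]/(st-2)$.
\end{Theorem}

It follows that the inertia groups at $2$ act on the cohomology of these varieties unipotently, with $(\gamma-1)^2=0$, even for torsion coefficients (Corollary \ref{inertia}).

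To see what is being resolved, consider a superspecial point. We show in Proposition \ref{superspecial} that there the completed local ring of $\cN$ is
\begin{equation}\label{normalform}
W(\overline\FF_2)[[\zeta,\ell,B]]\big/\big((2+\ell^t\zeta)\,\ell+B\zeta\big),
\end{equation}
where $\zeta,\ell$ are column vectors of $g$ variables and $B$ is a generic alternating matrix. The ideal of $\cZ$ is $(2,\zeta)$.

Blowing up a component of the special fiber that is not Cartier is a known device at parahoric level; see \cite{dJ} and \cite{Za}. There it is carried out on a local model given by linear algebra. We have no such model here, and use two other facts instead. First, $\cN$ is the fixed scheme of an involution of a smooth scheme, and the sign of $L$ gives a relation among the equations of $\cN$. Second, $\cZ$ is a leaf of a foliation in characteristic $2$. This foliation lifts to the blow-up and provides the derivations needed for the Jacobian criterion.

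The paper is arranged as follows. In \S\ref{prelim} we introduce the sign and the canonical component. In \S\ref{chart} we compute the local equations of $\cN$ and their derivatives. Theorem \ref{main} is proved in \S\ref{blowup} and Theorem \ref{compact} in \S\ref{boundary}. In \S\ref{appl} we give the application to cohomology and explain why our argument does not settle the analogous problem for spin curves.

\section{Preliminaries: symmetric line bundles}\label{prelim}

We write $\pi:A\to\cA$ for the universal abelian scheme, $\omega=(\Lie A)^\vee$, and $e$ for the Weil pairing on $A[2]$ defined by $\lambda$. We use the same letters for their pull-backs.

\subsection{The involution}
Let $\cP\to\cA$ classify all rigidified line bundles $L$ that induce $\lambda$. Write $L+a$ for the pull-back of $L$ under translation by $a$, rigidified again. This makes $\cP$ a torsor under $A$, so $\cP$ is smooth over $O$. The involution $\iota(L)=[-1]^*L$ satisfies $\iota(L+a)=\iota(L)-a$. Define $\rho:\cP\to A$ by the first of the formulas
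\begin{equation}\label{rho}
\iota(L)=L-\rho(L),\qquad \rho(L+a)=\rho(L)+2a;
\end{equation}
the second one then follows. We have $\cN=\rho^{-1}(0)$. In particular $\cN$ is finite and flat over $\cA$.

\subsection{The sign}
The sheaf $\pi_*L$ is a line bundle on $\cP$, and $[-1]^*$ makes it $\iota$-equivariant. On the fixed scheme $\cN$ the involution acts on it by a function
\[
\ep:\cN\longrightarrow\mu_2 .
\]
After inverting $2$, the even and odd parts are given by $\ep=1$ and $\ep=-1$. For $a\in A[2]$ put $Q_L(a)=\ep(L+a)/\ep(L)$. Then
\begin{equation}\label{quad}
Q_L(a+b)=Q_L(a)\,Q_L(b)\,e(a,b),\qquad Q_{L+a}(b)=Q_L(b)\,e(a,b).
\end{equation}
Over $\mathbb C$ these identities follow from the formula $(-1)^{m'\cdot m''}$ for the parity of a theta function with characteristic $(m',m'')$. They hold over $O$ because $\cN\times_\cA A[2]\times_\cA A[2]$ is flat over $O$. For the form $Q_L$ see \cite[\S2]{Mu1}, and \cite{PR} for a general base.

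Let $H$ be a finite flat commutative group scheme killed by $2$, with a perfect alternating pairing $e$. Let $\cQ(H)$ be the sheaf of maps $Q:H\to\Gm$ which satisfy the first identity in \eqref{quad}. Its sections are the splittings of the commutative extension of $H$ by $\Gm$ with cocycle $e$. Such an extension splits locally for the flat topology, so $\cQ(H)$ is a torsor under the Cartier dual $H^D\cong H$. By the second identity in \eqref{quad}, the map $L\mapsto Q_L$ is an isomorphism
\begin{equation}\label{NQ}
\cN\ \xrightarrow{\ \sim\ }\ \cQ(A[2]).
\end{equation}
Away from $2$, the parity of $L$ is the Arf invariant of $Q_L$.

\subsection{The canonical component}
Over $\cA_0$ we have the Frobenius $F:A\to A^{(2)}$ and the Verschiebung $V:A^{(2)}\to A$. The subgroup $\ker F\subset A[2]$ is its own annihilator for $e$. By \eqref{quad}, the restriction $\chi_L$ of $Q_L$ to $\ker F$ is a character. The resulting map $\chi:\cN_0\to(\ker F)^D$ is equivariant for the surjection $A[2]\to(\ker F)^D$. Hence $\cZ=\chi^{-1}(1)$ is a torsor under $\ker F$ over $\cA_0$.

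Let $\eta\in H^0(\cN_0,\omega)$ be the differential of $\chi_L$. An element $\partial\in\Lie A=\Lie(\ker F)$ acts on $\cN_0$ as a vector field, and
\begin{equation}\label{eta}
\eta(\partial)=\partial\ep/\ep .
\end{equation}
A character of a group of height one is trivial if and only if its differential is zero \cite[VII$_A$, \S7]{SGA3}. Therefore $\cZ$ is the zero scheme of $\eta$ in $\cN_0$.

Finally, there is a unique morphism
\[
z:\cP_0\longrightarrow A^{(2)},\qquad z(L+a)=F(a)\quad\text{for }L\in\cZ,\ a\in A .
\]
It satisfies $\cZ=z^{-1}(0)$ and, by \eqref{rho}, $\rho=V\circ z$ on $\cP_0$.

\section{Local equations}\label{chart}

\subsection{Two differential identities}
In this subsection all differentials are taken over $\FF_2$, unless another base is indicated. Let
\[
\KS:\Sym^2\omega\xrightarrow{\ \sim\ }\Omega^1_{\cA_0}
\]
be the Kodaira--Spencer isomorphism. We regard its values as forms on $\cP_0$. The forms $\KS(\alpha^2)$, for $\alpha\in\omega$, span a subbundle $\mathcal S\subset\Omega^1_{\cP_0}$ of rank $g$.

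Let $w:A^{(2)}\to A$ be the projection which lies over the absolute Frobenius of $\cA_0$. Pull-back by $w$ kills all forms that come from $\cA_0$. So a relative form $\alpha\in\omega$ has a well-defined pull-back $w^*\alpha\in\Omega^1_{A^{(2)}}$. Also, $\omega$ is the conormal bundle of the zero section of $A$. So $\rho$ induces a map $\rho^*:\omega\to\Omega^1_{\cP_0}|_{\cN_0}$.

\begin{Proposition}\label{diff}
Let $\alpha$ be a local section of $\omega$ on $\cA_0$.

a) On $\cP_0$ we have $z^*w^*\alpha=\KS(\alpha^2)$.

b) On $\cN_0$ we have $\rho^*\alpha\equiv\KS(\alpha\eta)$ modulo $\mathcal S$.
\end{Proposition}

\begin{proof}
The statements do not involve the level structure, so we may work over the moduli stack with $n=1$. Its fiber at $2$ is smooth and irreducible \cite[IV.5.10]{FC}. Both statements are equalities of sections of vector bundles on spaces that are flat over this fiber. It therefore suffices to check them over one field-valued point above the generic point.

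Take variables $q_{ij}=q_{ji}$ and put
\[
K=\FF_2\big(q_{ij}\ (i<j),\ q_{ii}/q_{11}\ (i>1)\big)((q_{11})).
\]
The $q_{ij}$ with $i\leq j$ form a $2$-basis of $K$. Thus the $d\log q_{ij}$ form a basis of $\Omega^1_K$, and all derivations of $K$ are continuous. For $m\in\ZZ^g$ set
\[
q^m=\Big(\prod_j q_{ij}^{m_j}\Big)_{i},\qquad
c(m)=\prod_i q_{ii}^{m_i(m_i-1)/2}\prod_{i<j}q_{ij}^{m_im_j},\qquad
\Delta=(q_{11},\dots,q_{gg}).
\]
Let $A_K=\Gm^g/q^{\ZZ^g}$ be the totally degenerate abelian variety with these periods, principally polarized by the theta function $\theta(x)=\sum_m c(m)x^m$. The forms $\alpha_i=dx_i/x_i$ are a basis of $\omega$, and $\KS(\alpha_i\alpha_j)=d\log q_{ij}$ by \cite[III.9]{FC}. In particular $A_K$ lies above the generic point. We may compute differentials on the uniformization, since the derivations of $K$ are continuous.

Reindexing the series gives
\[
\theta(q^mx)=c(m)^{-1}x^{-m}\theta(x),\qquad \theta(x^{-1})=\theta(\Delta x).
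\]
Let $L_u$ be the line bundle with theta function $\theta(ux)$, rigidified by evaluation at $x=1$. The map $u\mapsto L_u$ identifies $\cP_K$ with $\Gm^g/q^{\ZZ^g}$. Since $\theta(u/x)=\theta(\Delta x/u)$, we have $\iota(u)=\Delta/u$ and $\rho(u)=u^2/\Delta$. Hence $\cN_K$ is the disjoint union, over $m\in\{0,1\}^g$, of the schemes
\[
\cN_m:\quad u^2=\Delta\, q^m .
\]
On $\cN_m$ we find
\[
\theta(u/x)=\theta(q^{-m}ux)=c(-m)^{-1}u^m\cdot x^m\,\theta(ux).
\]
The factor $x^m$ is the isomorphism of rigidified bundles between $L_u$ and $[-1]^*L_u$. So $\ep=c(-m)^{-1}u^m$, and \eqref{eta} gives $\eta=\sum_j m_j\alpha_j$. Thus $\cZ_K$ is the component $u^2=\Delta$.

Now $A_K^{(2)}=\Gm^g/q^{2\ZZ^g}$, with $F(x)=x^2$, and $w^*\alpha_i$ is the logarithmic differential of the $i$-th coordinate. Since $z(u)=u^2/\Delta$, we obtain
\[
z^*w^*\alpha_i=d\log(u_i^2/q_{ii})=d\log q_{ii}=\KS(\alpha_i^2).
\]
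Both sides of (a) are Frobenius-semilinear in $\alpha$, so this proves (a).

Near $\cN_m$ the map $\rho$ lifts to the map $u^2/(\Delta q^m)$ with values in $\Gm^g$, and this lift equals $1$ on $\cN_m$. Hence
\[
\rho^*\alpha_i=d\log q_{ii}+\sum_j m_j\,d\log q_{ij}=\KS(\alpha_i^2+\alpha_i\eta).
\]
Both sides of (b) are linear in $\alpha$, so this proves (b).
\end{proof}

\subsection{An affine chart}
The next proposition contains everything that we need for the blow-up. We write $(E)$ for the ideal $(E_1,\dots,E_g)$, and similarly for other vectors.

\begin{Proposition}\label{eqs}
Let $x$ be a closed point of $\cN_0$. There is an affine neighborhood $\Spec R$ of $x$ in $\cP$ with the following data: a unit $\ep\in R$ extending the sign, functions $E_i,\zeta_i\in R$, $O$-derivations $\partial_i$ of $R$, and derivations $\xi_{ij}=\xi_{ji}$ of $R/2R$ for $i\neq j$. All indices lie in $\{1,\dots,g\}$. These data satisfy:
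\begin{enumerate}
\item The ideal of $\cN$ is $(E)$, and the ideal of $\cZ$ is $J=(2,\zeta,E)$.
\item $\ep^2-1=\sum_i\zeta_iE_i$.
\item $\partial_jE_i\equiv2\delta_{ij}$ modulo $2(E)$, and $\ep\,\partial_j\ep\equiv\zeta_j$ modulo $(E)$.
\item $\xi_{ij}E_k\equiv\delta_{ki}\zeta_j+\delta_{kj}\zeta_i$ modulo $(E)$ in $R/2R$.
\item If $x\in\cZ$, then $J=(2,z_1,\dots,z_g)$, where the $z_i$ have independent differentials modulo $2$. Their classes in $R/2R$ are killed by all $\partial_j$ and all $\xi_{jk}$.
\end{enumerate}
In particular, $\cZ$ is smooth over $\FF_2$.
\end{Proposition}

\begin{proof}
We may compute in the local ring at $x$, on which $\iota$ acts. Choose a basis $\alpha_i$ of $\omega$. Let $\partial_i$ be the dual invariant vector fields, on $A$ and on $\cP$. Choose local equations $f_1,\dots,f_g$ of the zero section of $A$ such that $f_i$ has class $\alpha_i$ in the conormal bundle. Then $\partial_jf_i\equiv\delta_{ij}$ modulo $(f)$.

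Put $E_i=\rho^*f_i$. These functions generate the ideal of $\cN$. By \eqref{rho} we have $\partial_jE_i=2\rho^*(\partial_jf_i)$, which gives the first part of (3).

Let $\tau$ be a local generator of $\pi_*L$, and write $\iota^*\tau=\ep\tau$. This extends the sign, and $\ep\cdot\iota^*\ep=1$. Modulo $(E)^2$, the point $\rho$ of $A$ is the infinitesimal translation $\sum E_i\partial_i$. So \eqref{rho} gives
\[
h-\iota^*h\equiv\sum_iE_i\,\partial_ih \pmod{(E)^2}\qquad\text{for all }h.
\]
Apply this to $h=\ep$ and use $\ep^2-1=\ep(\ep-\iota^*\ep)$. We obtain (2), with functions $\zeta_i\equiv\ep\,\partial_i\ep$ modulo $(E)$. This completes (3). Since $\ep^2=1$ on $\cN$, formula \eqref{eta} gives $\eta=\sum\zeta_i\alpha_i$ on $\cN_0$. This proves (1).

The forms $\KS(\alpha_k\alpha_l)$, $k\leq l$, are a basis of $\Omega^1_{\cA_0}$. Let $\xi_{ij}$ be a lift to $\cP_0$ of the member of the dual basis that corresponds to $\KS(\alpha_i\alpha_j)$. Then $\xi_{ij}$ annihilates $\mathcal S$, because $i\neq j$. So do the vertical fields $\partial_j$. On $\cN_0$ we have $dE_k=\rho^*\alpha_k$. Hence (4) follows from Proposition \ref{diff}(b).

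Suppose that $x\in\cZ$, and let $z_i\in R$ lift $z^*w^*f_i$. The $w^*f_i$ define the zero section of $A^{(2)}$, so $J=(2,z_1,\dots,z_g)$. By Proposition \ref{diff}(a), modulo $2$ we have
\[
dz_i=\sum_j z^*w^*(\partial_jf_i)\,\KS(\alpha_j^2).
\]
Thus the $dz_i$ form a basis of $\mathcal S$ near $x$. This proves (5).
\end{proof}

We now derive the equations stated in the introduction. They are not needed for the proofs of the two theorems.

\begin{Proposition}\label{superspecial}
Let $x\in\cN(\overline\FF_2)$ lie above a superspecial abelian variety. Then the completed strict local ring of $\cN$ at $x$ is the ring \eqref{normalform}, and $\cZ$ is defined in it by $(2,\zeta)$.
\end{Proposition}

\begin{proof}
Since $A_x[2]$ is connected, $x$ is the only point of $\cN$ in its fiber. So $x\in\cZ$. Let $(\widehat R,\fm)$ be the completed strict local ring of $\cP$ at $x$. We have $\rho=Vz$, and $V$ induces zero on Lie algebras at $x$. Therefore $E_i\in(2)+\fm J$. By Nakayama's lemma $J=(2,\zeta)$, and so $2,\zeta_1,\dots,\zeta_g$ is part of a regular system of parameters.

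In the domain $\widehat R/(\zeta)$ we have $\ep^2=1$. Hence $\ep=\pm(1+\ell^t\zeta)$ for some vector $\ell$. Relation (2) of Proposition \ref{eqs} now says that $E-(2+\ell^t\zeta)\ell$ is a syzygy of the regular sequence $\zeta$. Thus
\[
E=(2+\ell^t\zeta)\,\ell+B\zeta
\]
with $B$ alternating.

From now on work modulo $2$. There $E=(\ell\ell^t+B)\zeta$ has entries in $\fm(\zeta)$, so $\ell\ell^t+B$ vanishes at $x$. Its diagonal shows that $\ell$ vanishes at $x$, and then so does $B$. The fields $\partial_j$ and $\xi_{ij}$ preserve the ideal $(\zeta)$. Reading (3) and (4) modulo $\fm(\zeta)$, we find at $x$ that
\[
\partial_j\ell_i=\delta_{ij},\qquad \partial_jB=0,\qquad
\xi_{ij}B_{kl}=\delta_{ik}\delta_{jl}\quad(i<j,\ k<l).
\]
Hence the $\zeta_i$, the $\ell_i$ and the $B_{kl}$ with $k<l$ have independent differentials. Their number is $g+g(g+1)/2=\dim\cP_0$, so they are coordinates.
\end{proof}

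\section{The blow-up}\label{blowup}

Let $\widetilde\cP$ be the blow-up of $\cP$ along $\cZ$. Since $\cZ$ is smooth, $\widetilde\cP$ is regular. Its fiber at $2$ is the sum of the exceptional divisor and of the blow-up $\cP'$ of $\cP_0$ along $\cZ$. These two divisors are smooth and meet transversally. Locally we write
\[
2=st,
\]
where $s$ generates $J\mathcal O_{\widetilde\cP}$ and $t$ defines $\cP'$.

On $\cZ$ we have $(\ep-1)^2=0$, and $\cZ$ is reduced. So both functions $u_\pm=\ep\mp1$ lie in $J$. We can therefore write
\[
E_i=sE_i',\qquad \zeta_i=s\zeta_i',\qquad u_\pm=su'_\pm .
\]
Proposition \ref{eqs}(1),(2) gives
\begin{equation}\label{rel}
(t,\zeta',E')=(1),\qquad u'_+u'_-=\sum_i\zeta_i'E_i',\qquad u'_--u'_+=t .
\end{equation}
Let $M^\pm\subset\widetilde\cP$ be the closed subscheme defined by $(E',u'_\pm)$. This does not depend on our choices. Indeed, its ideal is obtained by pulling back the ideal of the subscheme $\{\ep=\pm1\}$ of $\cN$ and dividing by the exceptional ideal.

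\begin{Proposition}\label{ss}
Let $y$ be a closed point of $M^\pm$ of characteristic $2$. Then $M^\pm$ is regular at $y$, of codimension $g$ in $\widetilde\cP$. Those of $s,t$ that vanish at $y$ form part of a regular system of parameters of $M^\pm$ at $y$.
\end{Proposition}

\begin{proof}
We use Proposition \ref{eqs} at the image $x\in\cN_0$ of $y$. There are two cases.

\emph{Case 1: $t(y)\neq0$.} Then $x\in\cZ$, and we may take $s=2$ and $t=1$. Near $y$ the blow-up is $\Spec R[z_1/2,\dots,z_g/2]$, which is smooth over $O$. By \eqref{rel} the function $u'_\mp$ is a unit at $y$, and so $u'_\pm\in(E')$. Thus $M^\pm$ is defined by $E'_1,\dots,E'_g$.

By (5) we have $\partial_jz_i\in2R$, so the $\partial_j$ extend to this chart. By (3) we have
\[
\partial_jE_i'\equiv\delta_{ij}\pmod{(E)}.
\]
Hence $M^\pm$ is smooth over $O$ at $y$, of codimension $g$.

\emph{Case 2: $t(y)=0$.} If $x\notin\cZ$, take $s=1$. If $x\in\cZ$, then $2$ does not generate the exceptional ideal at $y$, and we take for $s$ one of the $z_i$. In either situation, (5) shows that the fields $\partial_j$ and $\xi_{ij}$ extend to $\cP'$ near $y$ and kill $s$.

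By \eqref{rel} there is an index $k$ with $\zeta'_k(y)\neq0$. The second relation in \eqref{rel} then expresses $E'_k$ in terms of the $g$ functions
\begin{equation}\label{gens}
u'_\pm,\qquad E'_l\quad(l\neq k).
\end{equation}
So these functions define $M^\pm$ near $y$.

Restrict (3) and (4) to $\cP'$. There $s$ is not a zero divisor and is killed by our vector fields, so we may divide by $s$. Modulo $(E')$ we obtain, for $i,l\neq k$,
\[
\partial_ku'_\pm\equiv\ep^{-1}\zeta'_k,\qquad \partial_kE'_l\equiv0,\qquad
\xi_{ik}E'_l\equiv\delta_{il}\,\zeta'_k .
\]
Hence the matrix of derivatives of the functions \eqref{gens} along the $g$ fields $\partial_k$ and $\xi_{ik}$, $i\neq k$, is triangular and invertible at $y$.

If $s(y)=0$, then $ds$ is nonzero on $\cP'$ at $y$ and is annihilated by these fields. So $ds$ is independent of the differentials of \eqref{gens}. It follows that $t$, the functions \eqref{gens}, and also $s$ if $s(y)=0$, form part of a regular system of parameters of $\widetilde\cP$ at $y$. This proves the proposition.
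\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $M^\pm[1/2]=\cN^\pm[1/2]$, which is \'etale over $\cA$. By Proposition \ref{ss}, $M^\pm$ is regular and flat over $O$. It is therefore the closure of $\cN^\pm[1/2]$ in $\widetilde\cP$, that is, the strict transform of $\cN^\pm$. So $M^\pm=\cM^\pm$.

Let $D^\pm$ and $C$ be the divisors $s=0$ and $t=0$ on $\cM^\pm$. Proposition \ref{ss} shows that they are regular, hence smooth over $\FF_2$, and that they meet transversally. Their sum is the fiber at $2$. Finally $u'_+\equiv u'_-$ modulo $t$, so $C$ is the same subscheme of $\widetilde\cP$ for both signs.
\end{proof}

\begin{Remark}
Over the ordinary locus, $\cZ$ is open and closed in $\cN_0$. A lift to characteristic zero of an ordinary point of $\cZ$ has $Q_L$ trivial on the multiplicative part of $A[2]$. This part is Lagrangian, so the lift is even. Hence $D^-$ lies over the non-ordinary locus, while $D^+$ has degree $2^g$ over $\cA_0$. The common divisor $C$ has degree $2^{g-1}(2^g-1)$. For $g=1$, $\cM^+$ is the Deligne--Rapoport model of level $\Gamma_0(2)$, and $\cM^-$ is the blow-up of $\cA$ at the supersingular points of characteristic $2$.
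\end{Remark}

\section{A compactification}\label{boundary}

By \eqref{NQ}, the scheme $\cN$, its even and odd parts, and the subscheme $\cZ$ depend only on the pair $(A[2],e)$. So we can study them at the boundary through the $2$-torsion of $1$-motives. This is the method used by Stroh \cite{St} at parahoric level.

\subsection{Boundary charts}
Fix a smooth projective toroidal compactification $\overline\cA$ of $\cA$ over $O$. Let $x$ be a geometric point over a closed point of its boundary. Let $R$ be the completed strict local ring at $x$, and let $U\subset\Spec R$ be the complement of the boundary. We use the following facts from \cite[III.5, III.7, IV.6, V.5]{FC}; see also \cite{St}.
\begin{enumerate}
\item[(i)] There are a lattice $X$, a smooth $O$-scheme $S$, and a torsor $\Xi\to S$ under the torus $T$ of symmetric bimultiplicative maps $b:X\times X\to\Gm$.
\item[(ii)] There is a principally polarized $1$-motive $[j:X\to G]$ over $\Xi$. The semi-abelian scheme $G$ is defined over $S$ and has toric part $\Hom(X,\Gm)$. The action of $b\in T$ on $\Xi$ replaces $j(v)$ by $j(v)\,b(v,\cdot)^n$.
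\item[(iii)] For some cone $\sigma$, the ring $R$ is the completed strict local ring of the relative torus embedding $\Xi(\sigma)$ at a point of its closed stratum, and the boundaries correspond.
\item[(iv)] Over $U$, the group $A[2]$ with its Weil pairing is isomorphic to the $2$-torsion of the $1$-motive,
\[
H=\{(v,h)\in X\times G:\ h^2=j(v)\}\big/\{(2v,j(v)):\ v\in X\}.
\]
The pairing of $(v,h)$ with $k\in\Hom(X,\mu_2)\subset H$ is $k(v)$.
\end{enumerate}

The restriction of $Q\in\cQ(H)$ to $\Hom(X,\mu_2)$ is a character, that is, an element $m\in X/2X$. This decomposes $\cQ(H)$ into open and closed subschemes $\cQ_m$.

\begin{Lemma}\label{torus}
For each $m$ there are a split torus $T_m$, an isogeny $T_m\to T$, and a free action of $T_m$ on $\cQ_m$ which lifts its action on $\Xi$. This action preserves the even part, the odd part, and the locus in characteristic $2$ where $Q$ is trivial on the kernel of Frobenius.
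\end{Lemma}

\begin{proof}
Let $b\in T$ act on $\Xi$ through $b^2$. This action lifts to $H$ by the formula
\[
(v,h)\longmapsto(v,\ h\,b(v,\cdot)^n).
\]
The lift preserves the pairing. Indeed, the discrepancy is a morphism $T\times(H\times_\Xi H)\to\mu_2$ which is trivial for $b=1$. It is trivial after inverting $2$, since $T$ has connected fibers, and then everywhere by flatness. So $T$ acts on $\cQ(H)$ by transport of structure. It preserves each $\cQ_m$ and the loci in the statement.

If $b$ fixes a point $Q$ of $\cQ_m$ with values in some scheme, then $b^2=1$. Such a $b$ acts on $H$ by adding $b(v,\cdot)$ to $a=(v,h)$, since $n$ is odd. By \eqref{quad} and (iv),
\[
Q\big(a+b(v,\cdot)\big)=Q(a)\,b(v,m)\,b(v,v).
\]
So every point of $\cQ_m$ has the same stabilizer, namely the diagonalizable group
\[
K_m=\{b\in T[2]:\ b(v,v+m)=1\text{ for all }v\in X\}.
\]
We take $T_m=T/K_m$, with the isogeny induced by $b\mapsto b^2$.
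\end{proof}

\subsection{Proof of Theorem \ref{compact}}
Fix a sign. Let $\overline\cN$ be the normalization of $\overline\cA$ in $\cN^\pm\otimes\QQ$. Over $\cA$ it maps to $\cN$. Let $\overline\cZ\subset\overline\cN$ be the scheme-theoretic closure of the inverse image of $\cZ$, and let $\cM'$ be the blow-up of $\overline\cN$ along $\overline\cZ$. This is a projective $O$-scheme.

The part of $\cM'$ above $\cA$ is $\cM^\pm$. Indeed, $\cM^\pm$ is normal, so it maps to $\overline\cN$. The universal property of blowing up then gives morphisms in both directions, and they are the identity on generic fibers.

\smallskip
\emph{Step 1: the same construction on a chart.}
Let $\cQ^\nu_m$ be the normalization of $\Xi$ in the part of $\cQ_m\otimes\QQ$ of the chosen parity. The smooth group $T_m$ acts on it, freely by Lemma \ref{torus}. Since $\cQ_m^\nu$ is affine over $S$, it is a $T_m$-torsor over a normal scheme $Y'_m$ \cite[VIII.5.1]{SGA3}, and $Y'_m$ is finite over $S$.

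Let $T_m(\sigma)$ be the affine toric scheme of $T_m$ attached to $\sigma$. The bundle
\[
\cQ^\nu_m\times^{T_m}T_m(\sigma)\longrightarrow Y'_m
\]
has normal total space, which is finite over $\Xi(\sigma)$. So it is the normalization of $\Xi(\sigma)$ in $\cQ^\nu_m$.

The locus where $Q$ is trivial on the kernel of Frobenius pulls back to a $T_m$-stable subscheme of $\cQ_m^\nu$. This is the inverse image of a closed subscheme $Z_m\subset Y'_m$. Its scheme-theoretic closure in the bundle is the full inverse image of $Z_m$, because $T_m$ is schematically dense in $T_m(\sigma)$ over any base. Let $Y_m$ be the blow-up of $Y'_m$ along $Z_m$. By flat base change, the blow-up of the bundle along this closure is a Zariski locally trivial $T_m(\sigma)$-bundle
\[
\cM_m(\sigma)\longrightarrow Y_m .
\]

The morphisms from $\Spec R$ to $\overline\cA$ and to $\Xi(\sigma)$ are regular, by excellence. Normalization, scheme-theoretic closure and blowing up commute with regular base change. So (iii), (iv) and \eqref{NQ} give an isomorphism
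\begin{equation}\label{compare}
\cM'\times_{\overline\cA}\Spec R\ \cong\ \coprod_m\cM_m(\sigma)\times_{\Xi(\sigma)}\Spec R ,
\end{equation}
which respects the boundaries and the exceptional ideals.

\smallskip
\emph{Step 2: the base $Y_m$ is semi-stable.}
Away from $2$ the scheme $Y_m$ is \'etale over $S$, hence smooth over $O$. Suppose that $x$ has characteristic $2$. Let $c\in S$ be its image and let $y\in Y_m$ be a point above $c$. Let $s$ generate the exceptional ideal at $y$, and put $t=2/s$.

Restricting \eqref{compare} to $U$, we get a flat morphism to $Y_m$ from an open and closed part of $\cM^\pm\times_\cA U$. Its image contains $y$. Indeed, $U$ has a point above $c$, and the fiber of the $T_m$-torsor at $y$ surjects onto the fiber of $\Xi$ at $c$.

The morphism $U\to\cA$ is regular. So, by Theorem \ref{main}, the scheme $\cM^\pm\times_\cA U$ is regular, and at each of its points the non-units among $s,t$ form a regular sequence with regular quotient. These properties descend along flat local homomorphisms. Hence they hold for $Y_m$ at $y$. The residue field of $y$ is perfect and $2$ is unramified in $O$. It follows that near $y$ the scheme $Y_m$ is smooth over $O$ or over $O[s,t]/(st-2)$.

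\smallskip
\emph{Step 3: toric resolution.}
By \eqref{compare}, the completed strict local ring of $\cM'$ at any closed boundary point is isomorphic to one of $Y_m\times T_m(\sigma)$, compatibly with the boundary. By Artin approximation \cite[\S2]{Ar}, the two pairs have a common \'etale neighborhood. As $Y_m$ is regular, $\cM'$ is log regular for the \'etale log structure defined by the complement of $\cM^\pm$.

By \cite[Theorem 5.10]{Ni}, a log regular scheme has a log blow-up which is regular. Let $\overline\cM{}^\pm\to\cM'$ be one. It is projective and is an isomorphism over $\cM^\pm$. In the above charts it is the product of $Y_m$ with a toric modification of $T_m(\sigma)$, and this toric modification is smooth because the product is regular. This is the local form asserted in Theorem \ref{compact}. \qed

\section{Application to cohomology}\label{appl}

Let $\mathfrak p$ be a prime of $O$ above $2$, and let $I_{\mathfrak p}$ be an inertia group at $\mathfrak p$ of the field $O\otimes\QQ$. Write $N^\pm$ for the geometric generic fiber of $\cN^\pm$.

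\begin{Corollary}\label{inertia}
Let $\Lambda=\ZZ/r\ZZ$ with $r$ odd. For every $i$ and every $\gamma\in I_{\mathfrak p}$, we have $(\gamma-1)^2=0$ on $H^i_c(N^\pm,\Lambda)$ and on $H^i(N^\pm,\Lambda)$.
\end{Corollary}

\begin{proof}
Let $f:\cM^\pm\to\overline\cM{}^\pm$ be the inclusion, and let $R\Psi$ denote nearby cycles at $\mathfrak p$. In the charts of Theorem \ref{compact}, every intersection of boundary components is smooth over $Y$. So $R\Psi\Lambda$ is compatible with restriction to these intersections, and therefore $R\Psi(f_!\Lambda)=f_!R\Psi\Lambda$. Proper base change now gives an $I_{\mathfrak p}$-equivariant spectral sequence
\[
H^a_c\big(\cM^\pm_{\overline\FF_2},R^b\Psi\Lambda\big)\ \Longrightarrow\ H^{a+b}_c(N^\pm,\Lambda).
\]
The special fiber is reduced with normal crossings and has at most two branches at each point. Hence $I_{\mathfrak p}$ acts trivially on $R^b\Psi\Lambda$, and $R^b\Psi\Lambda=0$ for $b\geq2$; see \cite[\S3]{Il}. This proves the statement for $H_c^i$. The statement for $H^i$ follows by Poincar\'e duality.
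\end{proof}

\begin{Remark}
The pull-back of $\cN$ to the moduli space of smooth curves is the moduli space of spin curves. Our theorem does not give a semi-stable model of that space, because the Torelli map is not smooth in general. On a curve, $\KS$ becomes the product of holomorphic forms. Case 2 in the proof of Proposition \ref{ss} then requires the following condition on $\eta'=\sum\zeta'_i(y)\alpha_i$: if $\alpha\eta'$ is the square of a holomorphic form, then $\alpha$ is a multiple of $\eta'$. This condition fails when the divisor of $\eta'$ is twice a divisor that moves in a pencil. We do not know how to resolve the spin moduli space at such points.
\end{Remark}

\end{document}
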